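\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newtheorem*{lemma}{Lemma}
\begin{document}

\title{Non-Hermitian Aubry-Andr\'e-Harper model with power-law $p$-wave pairing:\\ Exact thresholds and absence of a localized phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the non-Hermitian Aubry-Andr\'e-Harper chain whose $p$-wave pairing decays with distance as $l^{-\alpha}$. For every $\alpha$, we show that the topological transition occurs when the potential strength $\mu$ equals the geometric mean of the clean quasiparticle energy. The spectrum turns complex at a single, strictly smaller threshold. For long-range pairing, $\alpha<1$, the phase diagram inferred from finite chains does not survive the thermodynamic limit: the central gap never reopens, and extended states persist at every $\mu$. For $\alpha\le 1/2$, we prove that no normalizable bulk eigenstate exists at any $\mu$, and that the inverse participation ratio of every eigenstate of a ring vanishes as the ring grows. The localized phase reported for $\alpha=1/2$ is therefore a finite-size effect. For nearest-neighbor pairing, we obtain the entire complex spectrum in closed form.
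\end{abstract}

\maketitle

\section{Introduction}

The Aubry-Andr\'e-Harper (AAH) model \cite{AAH} is the standard example of localization by a quasiperiodic potential, and the Kitaev chain \cite{Kitaev} is the standard example of a superconductor with Majorana zero modes (MZMs). When the pairing decays slowly with distance, the quasiparticle energy diverges at zero momentum, the winding number becomes a half-integer, and the edge modes acquire a mass \cite{Vodola}.

Hermitian models that combine these ingredients have been studied in detail. Numerical work on slowly decaying pairing \cite{Fraxanet} and hopping \cite{Deng} finds multifractal states in place of localized ones. Localization has been proved for sufficiently fast power-law hopping \cite{Shi}. Recently, Pan and Das Sarma obtained analytic bounds on the topological phases for exponentially decaying couplings \cite{Pan}.

Among non-Hermitian potentials, $e^{-2\pi i\beta j}$ is special because it transfers momentum in one direction only. Sarnak used this fact to solve the chain without pairing \cite{Sarnak}. Wang, You, and Zhou extended the solution to a single band with a H\"older continuous dispersion \cite{WYZ}. With nearest-neighbor pairing, the topological threshold is known analytically, and the real to complex transition has been located numerically \cite{Liu,Cai}. Gandhi and Bandyopadhyay introduced the model with power-law pairing \cite{GB}. For $\alpha=0.5$ and $N=1597$ sites, they found a real to complex transition at $\mu\simeq0.44$, a topological transition at $\mu\simeq0.59$, and a fully localized phase for $\mu>4.9$. They noted that the last finding differs from the Hermitian case and from non-Hermitian long-range hopping \cite{Peng}. Their later work treats other forms of hopping and pairing \cite{GB2}. To our knowledge, the power-law model has no analytic theory. The single-band solution does not cover it, because the problem has two coupled bands whose dispersion is unbounded for $\alpha<1$.

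In this work, we give such a theory. Our main result is that there is no fully localized phase for any $\alpha<1$, and not even one localized bulk state for $\alpha\le1/2$. We also derive exact expressions for the other two thresholds for all $\alpha$. No numerical simulation is used.

Section \ref{model} reduces the model to a product of $2\times2$ matrices. Sections \ref{gap} and \ref{top} treat the central gap and the winding number. Section \ref{loc} contains the results on localization, and Sec.~\ref{rc} those on the real to complex transition. Section \ref{sum} summarizes them and lists what remains open.

\section{Model Hamiltonian}
\label{model}

We use the Bogoliubov-de Gennes Hamiltonian in the normalization of Appendix A of Ref.~\cite{GB}. On the infinite chain, it acts on spinors $\psi_j=(u_j,v_j)^T$ as
\begin{equation}
(H\psi)_j=\frac t2\sigma_z(\psi_{j+1}+\psi_{j-1})-\mu e^{-i(2\pi\beta j+\theta)}\sigma_z\psi_j
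-i\Delta\sigma_y\sum_{l\ge1}\frac{\psi_{j+l}-\psi_{j-l}}{l^\alpha}.
\label{H}
\end{equation}
Here $t,\Delta,\mu,\alpha>0$ and $\beta$ is irrational. We include nearest-neighbor pairing as $\alpha=\infty$, and in that case exclude the flat band $2\Delta=t$. We put $\omega=2\pi\beta$ and $\lambda=\mu e^{-i\theta}$. Brackets $\langle\cdot\rangle$ denote the Brillouin-zone average. For an angle $x$, $|x|$ is its distance to $2\pi\mathbb Z$. The letters $c,C$ denote positive constants.

We pass to $\psi(k)=\sum_je^{-ikj}\psi_j$ and absorb a factor $i$ into the hole component. Then $H=h(k)-\lambda\sigma_zS$, where $(S\psi)(k)=\psi(k+\omega)$ and
\begin{equation}
h=\xi\sigma_z+d\sigma_x,\qquad \xi=t\cos k,\qquad
d=2\Delta\sum_{l\ge1}\frac{\sin lk}{l^\alpha}
=\frac{\Delta}{\Gamma(\alpha)}\int_0^\infty\frac{x^{\alpha-1}\sin k}{\cosh x-\cos k}\,dx .
\label{d}
\end{equation}
The function $d$ is odd, analytic on $(0,2\pi)$, and positive on $(0,\pi)$. The clean energy $\epsilon=\sqrt{\xi^2+d^2}$ is therefore bounded away from zero. We write $\Sigma_0$ for the clean spectrum, the closure of the range of $\pm\epsilon$. For $\alpha<1$, the standard expansion of the polylogarithm near $k=0$ gives
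\begin{equation}
d(k)=c_\alpha\,{\rm sgn}(k)|k|^{\alpha-1}+\text{analytic},\qquad
c_\alpha=2\Delta\,\Gamma(1-\alpha)\cos\frac{\pi\alpha}2 .
\label{sing}
\end{equation}
In this case $H$ is unbounded, with domain $\{\psi\in L^2: d\psi\in L^2\}$.

The equation $H\psi=E\psi$ is of first order in momentum space:
\begin{equation}
\lambda\psi(k+\omega)=M_E(k)\psi(k),\qquad M_E=\sigma_z(h-E)=\xi+dJ-E\sigma_z,\qquad J=i\sigma_y .
\label{rec}
\end{equation}
Note that $\det M_E=\epsilon^2-E^2$ and $M_E(-k)=M_E(k)^T$. With $M_E^{(n)}(k)=M_E(k+(n-1)\omega)\cdots M_E(k)$, the two Lyapunov exponents $\gamma_1\ge\gamma_2$ are given by
\begin{equation}
\gamma_1(E)=\inf_n\frac1n\bigl\langle\ln\|M_E^{(n)}\|\bigr\rangle,\qquad
\gamma_1+\gamma_2=U(E)\equiv\bigl\langle\ln|\epsilon^2-E^2|\bigr\rangle .
\end{equation}
They do not depend on $\mu$ or $\theta$. Appendix \ref{A} establishes three properties.

(P1) $\gamma_1$ is subharmonic in $E$. The function $U$ is continuous, and harmonic outside $\Sigma_0$.

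(P2) If a matrix function $X(k)$ is bounded and continuous for $k\ne0$, then $n^{-1}\sup_k\ln\|X^{(n)}(k)\|$ converges to its top Lyapunov exponent.

(P3) As $|E|\to\infty$, both $e^{\gamma_1(E)}$ and $e^{\gamma_2(E)}$ equal $|E|+o(1)$.

\section{Central gap and bulk spectrum}
\label{gap}

At $E=0$, the matrix $M_0$ is $\epsilon$ times a rotation. Hence $\gamma_1(0)=\gamma_2(0)=\ln\mu_T$, where
\begin{equation}
\mu_T=\exp\left\{\frac1{2\pi}\int_0^\pi\ln\left[t^2\cos^2k+d(k)^2\right]dk\right\}.
\label{muT}
\end{equation}
This number is independent of $\beta$. For $E\notin\Sigma_0$, we introduce the bounded operator $T_E=M_E^{-1}S$. The arguments below use standard ideas from the theory of weighted shift operators \cite{CL}.

\begin{lemma}
The spectrum $\sigma(T_E)$ is rotation invariant and has radius $e^{-\gamma_2(E)}$. A point $E\notin\Sigma_0$ lies in $\sigma(H)$ if and only if $1/\mu\in\sigma(T_E)$. A point of $\Sigma_0$ lies in $\sigma(H)$ if it is a limit of points $E\notin\Sigma_0$ with $\gamma_2(E)>\ln\mu$.
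\end{lemma}

\begin{proof}
Conjugation with $e^{ik}$ multiplies $S$ by $e^{i\omega}$ and leaves $M_E$ unchanged. Since $\beta$ is irrational, $\sigma(T_E)$ is rotation invariant and $\|(H-E)^{-1}\|$ is independent of $\theta$. The radius follows from $T_E^n=[M_E^{(n)}]^{-1}S^n$ and (P2). The second statement follows from $\sigma_z(H-E)=(1-\lambda ST_ES^{-1})M_E$.

If $\gamma_2(E)>\ln\mu$, then $(M_E-\lambda S)^{-1}=\sum_{n\ge0}\lambda^nT_E^nM_E^{-1}$. Its average over $\theta$ is $M_E^{-1}$. Thus $\|(H-E)^{-1}\|\ge1/{\rm dist}(E,\Sigma_0)$, which gives the last statement.
\end{proof}

\begin{result}
\label{R1}
For $\alpha\ge1$, zero lies in $\sigma(H)$ if and only if $\mu=\mu_T$. For $\alpha<1$,
\begin{equation}
\sigma(H)=\Sigma_0\cup\{E\in\mathbb C:\gamma_2(E)\le\ln\mu\}.
\label{spec}
\end{equation}
In particular, for $\alpha<1$ the central gap closes at $\mu_T$ and stays closed for all larger $\mu$.
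\end{result}

\begin{proof}
For $\alpha\ge1$, both $T_0$ and $T_0^{-1}$ are bounded, with spectral radii $1/\mu_T$ and $\mu_T$. So $\sigma(T_0)$ is the circle of radius $1/\mu_T$.

For $\alpha<1$, we show that $\sigma(T_E)$ is a full disk. Otherwise, some circle centered at zero misses the spectrum and has spectrum outside it. Let $P\ne0$ be the spectral projection onto this outer part. It is unchanged by conjugation with $e^{ik}$, so it commutes with all bounded scalar functions of $k$. On its range, $\|T_Ef\|\ge c\|f\|$.

By Eq.~\eqref{sing}, $M_E(k)^{-1}\to0$ as $k\to0$. Hence $\|T_Ef\|\le c\|f\|/2$ whenever $f$ is supported in a small interval $V$ around $\omega$. Every $f$ in the range of $P$ must therefore vanish on $V$. Applying this to $T_E^nf$ shows that $f$ vanishes on $V+n\omega$ for all $n\ge0$. These intervals cover the circle, so $P=0$, a contradiction.

The Lemma now gives Eq.~\eqref{spec} outside $\Sigma_0$. If a point of $\Sigma_0$ were not in $\sigma(H)$, all nearby nonreal points would have $\gamma_2>\ln\mu$. This contradicts the last part of the Lemma.
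\end{proof}

For $\alpha>1$, the first statement can also be deduced from the single-band theorem of Ref.~\cite{WYZ}, applied to the blocks $Q_\pm$ below. Equation \eqref{spec} describes a filled region with real tails, whereas the eigenvalues of finite rings lie on loops \cite{GB}. Such differences between finite and infinite systems are familiar for non-normal operators \cite{WYZ}.

\section{Topological transition}
\label{top}

In the eigenbasis of $J$, the Hamiltonian is block off-diagonal, with blocks $Q_\pm=\xi\pm id-\lambda S$. As in Refs.~\cite{Fraxanet,GB}, we replace $\beta$ by an approximant $p/q$. Then $Q_+$ becomes a $q\times q$ matrix depending on the supercell momentum $K$, and we define
\begin{equation}
\nu=\lim_{\delta\to0}\lim_{q\to\infty}\frac1{2\pi}\int_\delta^{2\pi-\delta}\partial_K\arg\det Q_+(K)\,dK .
\end{equation}
The order of limits matters for $\alpha<1$, where the determinant diverges at $K=0$. The overall sign of $\nu$ is a convention.

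\begin{result}
For $\mu>\mu_T$, $\nu=0$. For $\mu<\mu_T$,
\begin{equation}
\nu=\begin{cases}1,&\alpha>1,\\ 1-\pi^{-1}\arctan(\pi\Delta/t),&\alpha=1,\\ 1/2,&\alpha<1.\end{cases}
\end{equation}
For $\alpha>1$ and $\mu<\mu_T$, the half-infinite chain has a normalizable MZM.
\end{result}

\begin{proof}
Let $z=\xi+id$. Since $S$ permutes the $q$ momenta in a single cycle,
\begin{equation}
\det Q_+(K)=\prod_{n=0}^{q-1}z\!\left(\frac{K+2\pi n}q\right)-\lambda^q .
\end{equation}
The logarithm of the modulus of the product is $q$ times a Riemann sum for $\langle\ln\epsilon\rangle$. The modulus is therefore $\mu_T^qe^{o(q)}$, uniformly on $[\delta,2\pi-\delta]$. For $\mu>\mu_T$, the constant term dominates and $\nu=0$.

For $\mu<\mu_T$, the product dominates. Its phase change is that of $z$ over $q$ equally spaced intervals which fill a fraction $1-\delta/\pi$ of $(0,2\pi)$. Since $\arg z$ is absolutely continuous, $2\pi\nu$ is the total change of $\arg z$, namely $2\pi-2\arctan[d(0^+)/t]$. In the three cases, $d(0^+)$ equals $0$, $\pi\Delta$, and $\infty$.

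For $\alpha>1$, $z$ is continuous, so the couplings across a cut form a compact operator. By Result \ref{R1}, the half-line restrictions of $Q_\pm$ are then Fredholm for $0\le\mu<\mu_T$. Their indices keep the values of the clean Toeplitz operators (see Ref.~\cite{Jones} for the clean chain). One of these indices is $+1$, so that block has a nonzero kernel.
\end{proof}

For $\alpha=\infty$, Jensen's formula gives the known value $\mu_T=t/2+\Delta$ \cite{Liu,Cai}. This is $0.6$ for $t=1$ and $\Delta=0.1$, close to the value $0.59$ reported for $\alpha=5$ \cite{GB}.

\section{Localization properties}
\label{loc}

Let $a_j$ and $q_j$ be the partial quotients and denominators of the continued fraction of $\beta$. In this section only, we assume
\begin{equation}
|n\omega|\ge c\,n^{-2}\quad(n\ge1),\qquad \liminf_{L\to\infty}\frac1{q_L}\sum_{j\le L}a_jq_j<\infty .
\label{arith}
\end{equation}
These conditions hold for the inverse golden mean used in Ref.~\cite{GB}, and for almost every $\beta$ (Appendix \ref{B}). We also use the standard bounds $|q_j\omega|\le2\pi/q_j$ and $|n\omega|\ge\pi/q_j$ for $0<n<q_j$.

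\subsection{Absence of localized states}

\begin{result}
\label{R3}
Let $\mu>0$, $\theta$, and $E\in\mathbb C$ be arbitrary.

(a) For $\alpha\le1/2$, the equation $H\psi=E\psi$ has no nonzero square-summable solution.

(b) For $1/2<\alpha<1$, any nonzero square-summable solution has $\sum_j|j|^{2\alpha-1}|\psi_j|^2=\infty$. In particular, none is exponentially localized.

(c) Let $\alpha\le1/2$. Consider the antiperiodic rings of Ref.~\cite{GB}, with $N=q_L$ sites, frequency $p_L/q_L$, and pairing distance $\min(l,N-l)$. The largest inverse participation ratio $\sum_j|\psi_j|^4$ among all normalized eigenstates tends to zero as $N\to\infty$.
\end{result}

The idea is to pair a solution with its mirror image, which gives a conserved Wronskian $w$. We show that the divergence of $d$ is incompatible both with $w\ne0$ and with $w=0$.

\begin{proof}
Suppose that $\psi\ne0$ violates (a) or (b), and write $M=M_E$. Since $M$ is invertible almost everywhere, Eq.~\eqref{rec} and ergodicity give $\psi(k)\neq0$ almost everywhere.

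\emph{Step 1: an integrability bound.} Near $k=0$, Eqs.~\eqref{sing} and \eqref{rec} give
\[
|k|^{\alpha-1}|\psi(k)|\le C\bigl(|\psi(k)|+|\psi(k+\omega)|\bigr).
\]
For $\alpha\le1/2$, this implies at once that
\begin{equation}
G(k)=|\psi(k)|^2/|k|\quad\text{is integrable.}
\label{G}
\end{equation}
In case (b), we use Hardy's inequality
\[
\int|k|^{-2\sigma}|\psi(k+k_0)|^2dk\le C\sum_j(1+|j|)^{2\sigma}|\psi_j|^2,\qquad 0<\sigma<1/2 .
\]
With $\sigma=\alpha-1/2$ and $k_0=0,\omega$, it again gives Eq.~\eqref{G}.

\emph{Step 2: the Wronskian.} Define $W_s(k)=\psi(\omega-k-s)^T\psi(k)$. Equation \eqref{rec} and $M(-k)=M(k)^T$ give
\begin{equation}
\lambda W_s(k+\omega)=\psi(-k-s)^TM(k)\psi(k),\qquad
\lambda W_s(k)=\psi(-k-s)^TM(k+s)\psi(k).
\label{W}
\end{equation}
Thus $W_0$ is invariant under the rotation and equals a constant $w$. Translations are continuous in $L^2$, so $\|W_s-w\|_{L^1}\to0$ as $s\to0$.

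\emph{Step 3: $w=0$.} Let $m(k)=|2\sin(k/2)|^{\alpha-1}$ and $r(k)=m(k)/m(k+s)$. By Eq.~\eqref{W},
\begin{equation}
W_s(k+\omega)=r(k)W_s(k)+e(k),\qquad
e(k)=\frac{m(k)}\lambda\,\psi(-k-s)^T\left[\frac{M(k)}{m(k)}-\frac{M(k+s)}{m(k+s)}\right]\psi(k).
\label{Wrec}
\end{equation}
Let $q=q_L$ run along a subsequence on which the second quantity in Eq.~\eqref{arith} is bounded. Fix $0<\tau\le1/2$, and put $s=\tau/q$ and $I=[s,2s]$. The constants below do not depend on $q$ or $\tau$.

For $k\in I$ and $-q<n<q$, let $k_n=k+n\omega$. Each interval $[k_n,k_n+s]$ lies at distance at least $s$ from zero, so $|x|$ varies by at most a factor of two on it. Equation \eqref{sing} gives $\|(M/m)'(x)\|\le C|x|^{-\alpha}$ for $x\neq0$, and $m(x)\le C|x|^{\alpha-1}$. Therefore
\begin{equation}
|e(k_n)|\le Cs\,[G(k_n)+G(-k_n-s)].
\label{err}
\end{equation}
Next,
\[
\ln r(k_n)=\frac{1-\alpha}2\int_k^{k+s}\cot\frac{x+n\omega}2\,dx .
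\]
Appendix \ref{B} shows that
\begin{equation}
\left|\sum_{n=1}^{\ell}\cot\frac{x\pm n\omega}2\right|\le Cq
\qquad\text{for }\ell<q,\ |x|\le\frac3{2q}.
\label{cot}
\end{equation}
So any product of consecutive factors $r(k_n)$ that omits $n=0$ equals $1+O(\tau)$. Put $\mathcal E(k)=\sum_{|n|<q}|e(k_n)|$. Iterating Eq.~\eqref{Wrec}, we obtain for $1\le n<q$
\begin{align*}
|W_s(k_1)-w|&\le C\bigl(|W_s(k_n)-w|+\tau+\mathcal E(k)\bigr),\\
|W_s(k_0)-w|&\le C\bigl(|W_s(k_{-n})-w|+\tau+\mathcal E(k)\bigr).
\end{align*}
The omitted factor stays away from one. Indeed, on $I$ it lies between $(3/2)^{1-\alpha}$ and $2^{1-\alpha}$, up to terms that vanish with $s$. The step from $k_0$ to $k_1$ therefore gives, for large $q$,
\[
|w|\le C\bigl(|W_s(k_n)-w|+|W_s(k_{-n})-w|+\tau+\mathcal E(k)\bigr).
\]
We average over $k\in I$ and $1\le n<q$. The intervals $I+n\omega$ with $0\le n<q$ are disjoint and have total length $\tau$. The same holds for $I-n\omega$. Using Eq.~\eqref{err}, we find
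\[
|w|\le C\left(\frac{\|W_s-w\|_{L^1}}\tau+\tau+\sup_{{\rm meas}(Y)\le\tau}\int_YG\,dk\right).
\]
Let $q\to\infty$ and then $\tau\to0$. By Eq.~\eqref{G}, the right side vanishes, so $w=0$.

\emph{Step 4: $w=0$ is impossible.} If $w=0$, then $\psi(\omega-k)=g(k)J\psi(k)$ for a measurable scalar function $g$ that is nonzero almost everywhere. We insert this into $\lambda\psi(\omega-k)=M(k)^T\psi(-k)$ and use $M^TJM=(\det M)J$. The result is $\lambda^2g(k)=g(k+\omega)\det M(k)$. With $\varphi=\ln|g|$,
\begin{equation}
\ln|\epsilon(k)^2-E^2|=2\ln\mu+\varphi(k)-\varphi(k+\omega).
\label{cob}
\end{equation}
Appendix \ref{C} proves that this equation has no measurable solution for $\alpha<1$. This establishes (a) and (b).

\emph{Step 5: finite rings.} We have $\sum_j|\psi_j|^4\le\max_j|\psi_j|^2$. If (c) fails, there are normalized eigenstates $\psi^{(N)}$, with energies $E_N$, whose largest amplitude stays bounded away from zero. We translate that site to the origin, which only changes $\theta$, and label the sites by $-N/2<j\le N/2$. Along a subsequence, the phases converge and $\psi^{(N)}$ converges weakly to some $\psi\ne0$.

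At the allowed momenta, the pairing function of the ring is
\[
d_N(k)=2\Delta\sum_{l<N/2}l^{-\alpha}\sin lk+O(N^{-\alpha}).
\]
Summation by parts gives $|d_N-d|\le CN^{-\alpha}/|k|$. Let $f(k)$ be a smooth spinor that vanishes near $k=0$, and let $f^{(N)}$ be the ring vector with these momentum amplitudes. Then $f^{(N)}\to f$ and $H_N^\dagger f^{(N)}\to H^\dagger f$ in norm.

We pass to the limit in $(H_N^\dagger f^{(N)},\psi^{(N)})=E_N(f^{(N)},\psi^{(N)})$. Such $f$ are dense, so one of them has $(f,\psi)\ne0$. Hence $E_N$ converges to a finite $E$. It follows that $(H^\dagger f,\psi)=E(f,\psi)$ for all these $f$. Thus $\psi$ solves Eq.~\eqref{rec} almost everywhere, contrary to (a).
\end{proof}

\subsection{Extended states and the mobility edge}

Following Sarnak's single-band construction \cite{Sarnak}, we look for Bloch waves
\begin{equation}
\psi_j=\sum_{n\in\mathbb Z}e^{i(k-n\omega)j}\phi_n,\qquad M_E(k-n\omega)\phi_n=\lambda\phi_{n-1},
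\label{bloch}
\end{equation}
with exponentially decaying $\phi_n$. These are bounded quasiperiodic solutions of $H\psi=E\psi$.

\begin{result}
\label{R4}
For every $\alpha$ and almost every $k$, the following hold.

(a) If $E=\pm\epsilon(k)$ and $\gamma_2(E)>\ln\mu$, there is a nonzero Bloch wave of energy $E$.

(b) There is no nonzero Bloch wave at any $E$ with $\gamma_1(E)<\ln\mu$.

For $\alpha<1$, extended states therefore exist at every $\mu$. As $\mu\to\infty$, their edge lies at $|E|=\mu+o(1)$, and the fraction of clean states that continue to Bloch waves is
\begin{equation}
n_{\rm ext}=\frac{1+o(1)}\pi\left(\frac{c_\alpha}\mu\right)^{1/(1-\alpha)}.
\label{frac}
\end{equation}
\end{result}

\begin{proof}
Put $X_n=M_E^{(n)}(k-n\omega)$. We apply (P2) to $M_E/(1+\epsilon)$, and the ergodic theorem to $\ln(1+\epsilon)$. For almost every $k$ and all $E$, this gives $\|X_n\|\le e^{n\gamma_1+o(n)}$. In case (b), $\phi_0=\lambda^{-n}X_n\phi_n\to0$. The same argument applies to every other component.

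In case (a), take $\phi_n=0$ for $n<0$, a nonzero $\phi_0\in\ker M_E(k)$, and $\phi_n=\lambda^nX_n^{-1}\phi_0$ for $n>0$. Appendix \ref{D} shows that $|\det X_n|=e^{nU+o(n)}$ for almost every $k$. Since $\|X_n^{-1}\|=\|X_n\|/|\det X_n|$, we get $|\phi_n|\le e^{-n(\gamma_2-\ln\mu)+o(n)}$.

The remaining statements follow from (P3) and $\epsilon\sim c_\alpha|k|^{\alpha-1}$.
\end{proof}

These results suggest why a localized phase appears in finite systems. The argument in this paragraph is an estimate rather than a proof. A ring should lose its last extended states when $\mu$ exceeds its largest clean energy, which is approximately
\begin{equation}
\mu_N= d_N(\pi/N)\simeq2\Delta N^{1-\alpha}\int_0^{1/2}x^{-\alpha}\sin\pi x\,dx .
\end{equation}
For $\alpha=1/2$, the sine series gives $0.620$ for the integral. With $\Delta=0.1$, we find $\mu_N\simeq0.124\sqrt N$. This equals $4.95$ at $N=1597$, in agreement with the reported threshold $4.9$. The size scaling in Ref.~\cite{GB} was done at $\mu=8$. There the crossover size is $N\simeq4200$, about the largest size that was used.

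\section{Real to complex transition}
\label{rc}

\subsection{Phase boundary}

\begin{result}
For every $\alpha$, define
\begin{equation}
\mu_R=\min_{E\in\Sigma_0}e^{\gamma_2(E)}.
\label{muR}
\end{equation}
Then $0<\mu_R<\mu_T$. For $\mu\le\mu_R$, the spectrum of $H$ is exactly the clean spectrum $\Sigma_0$. For every $\mu>\mu_R$, it contains nonreal points.
\end{result}

\begin{proof}
By (P1) and (P3), $\gamma_2=U-\gamma_1$ is finite, lower semicontinuous, and tends to infinity with $|E|$. It therefore attains its minimum on $\mathbb C$. It is superharmonic and nonconstant on the connected set $\mathbb C\setminus\Sigma_0$. By the minimum principle, the minimum is attained only on $\Sigma_0$, and $\gamma_2>\ln\mu_R$ elsewhere. Taking $E=0$ gives $\mu_R<\mu_T$. For $\mu\le\mu_R$, the Lemma gives $\sigma(H)=\Sigma_0$.

Let $\mu>\mu_R$. We apply the mean-value inequality for $\gamma_1$ on a small disk around a minimizer. Since $U$ is continuous, this produces a nonreal $E_1$ with $\gamma_2(E_1)<\ln\mu$. Suppose that the open half-plane containing $E_1$ has no spectrum. By the Lemma, the circle of radius $1/\mu$ then misses $\sigma(T_E)$ throughout that half-plane. The spectral projection onto its exterior is norm continuous in $E$. It vanishes for $|{\rm Im}\,E|>\mu$, because $\|T_E\|\le1/|{\rm Im}\,E|$. Hence it vanishes at $E_1$ too. But the spectral radius of $T_{E_1}$ exceeds $1/\mu$, a contradiction.
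\end{proof}

Thus the transition is never reentrant, and it always precedes the topological one. Moreover, $\mu_R$ is exactly the strength at which the criterion of Result \ref{R4}(a) first fails somewhere in the band. Below it, for $\beta$ as in Eq.~\eqref{arith}, almost every clean state continues to an extended state. This explains why the region of real energies was found to be delocalized \cite{GB}.

\subsection{Energy spectrum for nearest-neighbor pairing}

Let $\alpha=\infty$, $A=t/2+\Delta$, and $B=t/2-\Delta$. We parametrize the energy by
\begin{equation}
E^2=A^2+B^2+\zeta+A^2B^2/\zeta,\qquad|\zeta|\ge A|B| .
\end{equation}
Since $\epsilon^2=A^2+B^2+2AB\cos2k$, Jensen's formula gives $U=\ln|\zeta|$. The clean spectrum corresponds to $|\zeta|=A|B|$.

\begin{result}
For every irrational $\beta$, $e^{\gamma_1}=\max(A,|\zeta|^{1/2})$. The spectrum of $H$ is the set of $E$ with
\begin{equation}
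\begin{cases}
|\zeta|=A|B|,&\mu\le|B|,\\
|\zeta|\le A\mu,&|B|<\mu\le A,\\
|\zeta|=\mu^2,&\mu>A.
\end{cases}
\label{nn}
\end{equation}
\end{result}

\begin{proof}
We use a Chambers-type argument \cite{Chambers} at approximants $p/q$ with odd $q$, of which there are infinitely many. The trace of $M_E^{(q)}(k)$ is a trigonometric polynomial of degree $q$ and period $2\pi/q$. It changes sign under $k\to k+\pi$, because $M_E(k+\pi)=-JM_E(k)J^{-1}$. Hence it has no constant term. The coefficients of $e^{\pm ik}$ in $M_E$ have eigenvalues $A$ and $B$, so
\begin{equation}
{\rm tr}\,M_E^{(q)}(k)=2(A^q+B^q)\cos qk\qquad\text{for all }E .
\label{tr}
\end{equation}
The spectral radius of a $2\times2$ matrix equals $\max(|{\rm tr}|,|\det|^{1/2})$ within a factor of two. Also, $q^{-1}\ln|{\rm tr}\,M_E^{(q)}|\to\ln A$ and $q^{-1}\ln|\det M_E^{(q)}|\to U$ in $L^1$. The top exponent at $p/q$ therefore tends to $\max(\ln A,U/2)$. Lyapunov exponents of analytic matrix functions are continuous in the frequency at irrational points \cite{AJS}. This proves the formula for $\gamma_1$.

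Now $E\in\sigma(H)$ if and only if $\mu$ lies in the rotation-invariant set $\sigma(S^{-1}M_E)$. Suppose that this set has a circular gap. As in Sec.~\ref{gap}, the outer spectral projection commutes with scalar functions, so it is a matrix function $P(k)$. It is a norm limit of finite sums $\sum_nX_n(k)S^n$ with continuous $X_n$. Hence it is the uniform limit of their $n=0$ terms, and is continuous.

We thus obtain a continuous invariant splitting into two lines with uniformly separated growth rates. Such a dominated splitting is characterized by an invariant cone field, and so persists under small changes of frequency \cite{AJS}. At a nearby $p/q$, the eigenvalues of $M_E^{(q)}(k)$ would then have different moduli for all $k$. This is impossible, since the trace \eqref{tr} has zeros.

Consequently, $\sigma(S^{-1}M_E)$ is the annulus with radii $e^{\gamma_2}$ and $e^{\gamma_1}$ for $E\notin\Sigma_0$. For $E\in\Sigma_0$, it contains zero and is the disk of radius $A$. Inserting $e^{\gamma_2}=\min(|\zeta|/A,|\zeta|^{1/2})$ gives Eq.~\eqref{nn}.
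\end{proof}

This proves the threshold $\mu_R=|t/2-\Delta|$ seen in nearest-neighbor chains \cite{Liu,Cai}. It also shows that the spectrum has positive area throughout the intermediate phase. As $\mu$ passes $\mu_T=A$, the spectrum collapses to a loop around the origin.

\section{Summary}
\label{sum}

We have derived the topological threshold \eqref{muT} and the real to complex threshold \eqref{muR} of the non-Hermitian AAH chain for every pairing exponent. For $\alpha<1$, the third transition seen in finite systems, into a gapped and fully localized phase, does not exist. The central gap stays closed, a fraction \eqref{frac} of the states remains extended, and no bulk state is exponentially localized. For $\alpha\le1/2$, no bulk state is normalizable.

Several questions remain open. We have not computed fractal dimensions, or decided whether Bloch waves occur in the window $\gamma_2\le\ln\mu\le\gamma_1$. At finite $\alpha$, Eq.~\eqref{muR} is exact but involves a Lyapunov exponent for which we have no closed form. Finally, Result \ref{R3}(b) leaves room for eigenstates with tails $|j|^{-\alpha}$ when $1/2<\alpha<1$. We have not proved that such states exist.

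\appendix

\section{Properties of the Lyapunov exponents}
\label{A}

(P1) As in Ref.~\cite{CS}, $\gamma_1$ is the decreasing limit of the subharmonic functions $2^{-n}\langle\ln\|M_E^{(2^n)}\|\rangle$. The function $\epsilon^2$ is nonconstant and analytic on $(0,2\pi)$. Near $k=0^+$, the polylogarithm expansion writes it as a finite sum of analytic functions multiplied by powers of $k$ and $\ln k$. Hence $\epsilon$ has finitely many monotone pieces and is nowhere flat to infinite order. Its distribution function is therefore H\"older continuous. Since also $\langle\epsilon\rangle<\infty$, the logarithmic potential $U$ is finite and continuous, and harmonic outside $\Sigma_0$.

(P2) This is Furman's uniform bound \cite{Furman}, with one discontinuity allowed. Cut the product into blocks of fixed length $\ell$. The function $\max(\ln\|X^{(\ell)}\|,-R)$ is Riemann integrable, so its averages along the rotation by $\ell\omega$ converge uniformly. Letting $R\to\infty$ and then $\ell\to\infty$ gives the upper bound. The lower bound holds because a supremum is at least the average.

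(P3) Up to the factor $(-E\sigma_z)^\ell$, the matrix $M_E^{(\ell)}(k)$ is the ordered product of $1-h_n/E$ over $0\le n<\ell$, where
\[
h_n=\xi(k+n\omega)\sigma_z+(-1)^nd(k+n\omega)\sigma_x .
\]
The logarithm of the norm of this product, multiplied by $|E|$, is at most the integrable function $\sum_n\epsilon(k+n\omega)$. The reverse Fatou lemma gives
\[
\limsup_{|E|\to\infty}|E|\,(\gamma_1-\ln|E|)\le\Bigl\langle\Bigl\|\frac1\ell\sum_{n<\ell}h_n\Bigr\|\Bigr\rangle .
\]
By the mean ergodic theorem, the right side vanishes as $\ell\to\infty$, because $\langle\xi\rangle=0$ and $-1$ is not an eigenvalue of $S$. Thus $\gamma_1\le\ln|E|+o(1/|E|)$.

Next, $U-2\ln|E|\ge\langle\ln|1-\epsilon^2/|E|^2|\rangle$. Where $\epsilon\le|E|/2$, the integrand is at least $-2\epsilon^2/|E|^2$. This region contributes $o(1/|E|)$ by dominated convergence. For large $|E|$, the remaining region is empty unless $\alpha<1$. In that case the distribution of $\epsilon$ has density $O(\epsilon^{-1-1/(1-\alpha)})$ there, so the contribution is at least $-C|E|^{-1/(1-\alpha)}$. Thus $U\ge2\ln|E|-o(1/|E|)$. Together with $U-\gamma_1=\gamma_2\le\gamma_1$, this proves (P3).

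\section{The cotangent sum}
\label{B}

We use the Denjoy-Koksma inequality \cite{Herman}: a function of mean zero, summed over $q_j$ consecutive points of an orbit, is bounded by its total variation.

Write $\ell<q=q_L$ by the greedy algorithm as $\ell=\sum_{j<L}b_jq_j$. Then $b_j\le a_{j+1}$ and $\sum_{i\le j}b_iq_i<q_{j+1}$. Divide $1,\dots,\ell$ into consecutive blocks, $b_j$ of them of length $q_j$, with the shorter blocks first. In a block of length $q_j$, every index satisfies $n<q_{j+1}$. Hence
\[
|x\pm n\omega|\ge\frac\pi{q_{j+1}}-\frac3{2q}\ge\frac\pi{2q_{j+1}} .
\]
In this block, we may therefore set $\cot(k/2)$ to zero for $|k|<\pi/(2q_{j+1})$. The truncated function is odd and has variation $O(q_{j+1})$. The whole sum is thus at most $C\sum_{j<L}a_{j+1}q_{j+1}\le Cq$, which is Eq.~\eqref{cot}.

We also check Eq.~\eqref{arith}. The first condition is classical for bounded $a_j$ and for almost every $\beta$. For the second, $q_{L-i}/q_L\le2^{-(i-1)/2}$, which settles the case of bounded $a_j$. Moreover, $\int_0^1a_j^{1/2}d\beta$ is bounded in $j$. The square root of $q_L^{-1}\sum_{j\le L}a_jq_j$ therefore has a bounded integral over $\beta$, and Fatou's lemma gives the claim almost everywhere.

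\section{Equation \eqref{cob} has no solution}
\label{C}

The argument adapts the $L^2$ method for functions with Fourier coefficients of order $1/l$ \cite{ALMN}. Let $F=\ln|\epsilon^2-E^2|$. Let $\kappa_1,\kappa_2,\dots$ be the finitely many zeros of $\epsilon^2-E^2$ in $(0,2\pi)$, with multiplicities $\nu_1,\nu_2,\dots$. Put $\kappa_0=0$ and $\nu_0=2\alpha-2$. By Eq.~\eqref{sing}, the function $F-\sum_i\nu_i\ln|2\sin[(k-\kappa_i)/2]|$ is absolutely continuous on the circle. The Fourier coefficients of $F$ thus satisfy
\begin{equation}
|l|\hat F(l)=-\frac12\sum_i\nu_ie^{-il\kappa_i}+o(1).
\label{Fhat}
\end{equation}

Suppose that Eq.~\eqref{cob} holds. Fix an integer $b\ge1$, and put $q=q_L$, $s=\pi/(bq)$, and $\ell=\lfloor q/(8b)\rfloor$. Define
\[
D(k)=\sum_{n=0}^{\ell-1}\bigl[F(k+s+n\omega)-F(k+n\omega)\bigr].
\]
By Eq.~\eqref{cob}, $D$ is the difference of two translates of $\varphi(k+s)-\varphi(k)$. So $D\to0$ in measure as $q\to\infty$.

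On the other hand,
\[
|\hat D(l)|\le C\min(1/q,1/|l|)\,\min(q,1/|l\omega|).
\]
For $q$ consecutive values of $l$, the angles $l\omega$ are separated by at least $\pi/q$. The squares of the last factor then sum to $O(q^2)$. Summing over such blocks shows that $D$ is bounded in $L^2$. Together with convergence in measure, this gives $D\to0$ in $L^1$. In particular,
\[
\hat D(bq)=-2\hat F(bq)\sum_{n<\ell}e^{ibqn\omega}\to0 .
\]
Every phase in the sum is within $\pi/4$ of zero, so the sum has modulus at least $\ell/\sqrt2$. Hence $q\hat F(bq)\to0$ for every $b$.

Choose a subsequence along which $e^{-iq\kappa_i}\to\eta_i$ for all $i$. Equation \eqref{Fhat} gives $\sum_i\nu_i\eta_i^b=0$ for every $b\ge1$. Averaging over $b$ yields $\sum_{i:\eta_i=1}\nu_i=0$.

Since $\epsilon^2$ is even, the zeros come in pairs $\pm\kappa$ with equal multiplicities and conjugate $\eta$. A zero at $\pi$ has even multiplicity. The last sum is therefore $2\alpha-2$ plus an even integer. It cannot vanish for $0<\alpha<1$, a contradiction.

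\section{The determinant along an orbit}
\label{D}

We show that, for almost every $k$,
\begin{equation}
\frac1n\sum_{j=1}^n\ln|\epsilon(k-j\omega)^2-\epsilon(k)^2|\to U(\epsilon(k)).
\label{orb}
\end{equation}
Except for finitely many $k$, the solutions $\kappa$ of $\epsilon(\kappa)=\epsilon(k)$ are simple and form finitely many analytic branches $\kappa(k)$. We claim that, for almost every $k$, the point $k-j\omega$ stays at distance at least $c(k)j^{-2}$ from these solutions and from zero.

For zero, the claim follows from the Borel-Cantelli lemma. The same is true for a branch on which $k-\kappa(k)$ is nonconstant, because preimages of null sets under nonconstant analytic maps are null.

Suppose instead that $k-\kappa(k)$ is a constant $k_*$. The identity $\epsilon^2(k-k_*)=\epsilon^2(k)$ then continues analytically along a vertical line in the complex $k$ plane. For finite $\alpha$, the integral in Eq.~\eqref{d} grows only as $|{\rm Im}\,k|^\alpha$ on such a line. So $\epsilon^2$ is asymptotic to a nonzero multiple of $e^{-2ik}$ as ${\rm Im}\,k\to\infty$. This also holds for $\alpha=\infty$. Hence $k_*\in\pi\mathbb Z$, and $|k_*-j\omega|\ge|2j\omega|/2\ge cj^{-2}$ by Eq.~\eqref{arith}.

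We may now cut off the logarithmic singularities in Eq.~\eqref{orb} at distance $c(k)n^{-2}$ without changing the sum. The truncated function has variation $O(\ln n)$, and its mean tends to $U$. By Eq.~\eqref{arith} and the Erd\H{o}s-Tur\'an inequality, the orbit has discrepancy $O(n^{-1/3})$. Koksma's inequality bounds the error of the average by the product of variation and discrepancy \cite{KN}. This proves Eq.~\eqref{orb}.

\end{document}
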